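\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
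\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rQgr}{Qgr-\!}
\DeclareMathOperator{\rqgr}{qgr-\!}

\title{Coarse moduli spaces for semistable objects on na\"ive blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a na\"ive blowup algebra built from a projective variety $X$. Nevins and Sierra proved that $X$ is a coarse moduli scheme for the point objects of $\rQgr S$. We extend this to every Hilbert polynomial of degree less than $\dim X$: the coarse moduli scheme for semistable objects is Simpson's moduli space of sheaves on $X$. In particular, in characteristic zero the coarse moduli scheme for $d$ points is $\Sym^dX$. The bound on the degree is sharp, since in positive rank no scheme of finite type separates the stable objects. On a smooth surface with reduced Picard scheme we determine the coarse moduli scheme in positive rank as well. It is always $\Pic^c(X)\times\Alb(X)$.
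\end{abstract}

\maketitle

\section{Introduction}

Since the work of Artin, Tate and Van den Bergh \cite{ATV}, moduli spaces of graded modules have been a basic tool for studying noncommutative graded algebras. Artin and Zhang \cite{AZ} constructed Hilbert schemes for all strongly noetherian graded algebras, and Chan \cite{Chan} used these, under further homological hypotheses, to construct moduli stacks of objects with constant Hilbert function. This theory does not apply to the \emph{na\"ive blowups} of Keeler, Rogalski and Stafford \cite{KRS,RS}. These algebras, the first of which were found by Rogalski \cite{Rog}, are noetherian but not strongly noetherian.

We recall the construction. Let $\kk$ be an algebraically closed field, let $X$ be a projective variety over $\kk$ of dimension at least $2$, let $\sigma$ be an automorphism of $X$, and let $\sL$ be a $\sigma$-ample invertible sheaf. Let $P\subset X$ be a nonempty $0$-dimensional subscheme whose points have \emph{critically dense} orbits: each orbit is infinite, and meets every proper closed subset of $X$ in a finite set. Writing $\sF^\sigma=\sigma^*\sF$, put
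\[
\sI_n=\sI_P\sI_P^\sigma\cdots\sI_P^{\sigma^{n-1}},\qquad
\sL_n=\sL\otimes\sL^\sigma\otimes\cdots\otimes\sL^{\sigma^{n-1}},\qquad
S=\bigoplus_{n\ge0}H^0(X,\sI_n\otimes\sL_n).
\]
These data are fixed throughout. We write $\rQgr S$ for the category of graded right $S$-modules modulo locally bounded ones, and $\rqgr S$ for its subcategory of noetherian objects.

A \emph{family} over a commutative noetherian $\kk$-algebra $C$ is a finitely generated graded module $M$ over $S_C=S\otimes_\kk C$ such that $M_n$ is a projective $C$-module for $n\gg0$. Our moduli functors send $C$ to a set of families, taken up to isomorphism in $\rQgr S_C$. A \emph{coarse moduli scheme} for such a functor is a morphism to a scheme of finite type over $\kk$ through which every morphism to a scheme of finite type factors uniquely.

The Goldie torsion objects of $\rqgr S$ form a category equivalent to that of torsion coherent sheaves on $X$ \cite[Theorem~1.1(4)]{RS}. The equivalence breaks down in families: already the point objects have no fine moduli scheme of finite type \cite{KRS,RS}. Nevertheless, one has the following.

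\begin{theorem}[Nevins--Sierra {\cite[Theorem~1.3]{NS1}}]\label{thm-NS}
If $\kk$ is uncountable and $S$ is generated in degree one, then $X$ is a coarse moduli scheme for point objects in $\rQgr S$.
\end{theorem}

In \cite{NS1} this is proved for the images of suitably shifted embedded point modules. The version for all families with $M_n$ of rank one for $n\gg0$ is in \cite[Section~3]{NS2}. Both papers compare the result with the Hilbert--Chow morphism to $\Sym^dX$, but treat only $d=1$.

Here we consider all Hilbert polynomials. Fix an ample divisor $H$ on $X$. In Section~\ref{LOCAL} we attach to each object of $\rqgr S$ a rank and a Hilbert polynomial with respect to $H$, and define semistability in the usual way. The Goldie torsion objects are those of rank zero, or equivalently those whose Hilbert polynomial has degree less than $\dim X$. Let $M_X(h)$ be Simpson's projective moduli scheme of semistable sheaves on $X$ with Hilbert polynomial $h$. Our main result is:

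\begin{theorem}\label{thm-torsion}
For every nonzero polynomial $h$ of degree less than $\dim X$, the scheme $M_X(h)$ is a coarse moduli scheme for semistable objects of $\rqgr S$ with Hilbert polynomial $h$. Its closed points correspond to the Jordan--H\"older equivalence classes of these objects.
\end{theorem}

We assume neither that $\kk$ is uncountable nor that $S$ is generated in degree one. For constant $h$, stability plays no role, and we can also remove the finiteness condition on the target.

\begin{theorem}\label{thm-points}
For $d\ge1$, let $\sM_d$ be the functor of families $M$ such that $M_n$ has rank $d$ for $n\gg0$. Then $M_X(d)$ corepresents $\sM_d$ in the category of all $\kk$-schemes. This scheme is $X$ if $d=1$, and is $\Sym^dX$ if $\operatorname{char}\kk=0$.
\end{theorem}

For $d=2$ the restriction to noetherian base rings is necessary; see Example~\ref{eg}.

The remaining case is that of positive rank. Here the analogue of Theorem~\ref{thm-torsion} is false, and on surfaces we find what replaces it.

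\begin{theorem}\label{thm-rank}
\begin{enumerate}
\item Let $h$ be the Hilbert polynomial of a $\mu$-stable object of positive rank, such as $S$. Every morphism from the functor of $\mu$-stable objects with Hilbert polynomial $h$ to a scheme of finite type takes the same value on infinitely many non-isomorphic objects.
\item Suppose that $X$ is a smooth surface with reduced Picard scheme (the last condition is automatic in characteristic zero). Let $r\ge1$, $c\in\NS(X)$ and $\chi\in\mathbb Z$ be arbitrary. Then $\Pic^c(X)\times\Alb(X)$ is a coarse moduli scheme for semistable objects of rank $r$, first Chern class $c$ and Euler characteristic $\chi$. The same holds for $\mu$-stable objects and for torsion-free objects.
\end{enumerate}
\end{theorem}

Thus on a na\"ive blowup of a smooth complex surface, the semistable objects of every numerical class have an explicit projective coarse moduli scheme. For a na\"ive blowup of $\PP^2$, this scheme is a point whenever the rank is positive. Outside the setting of (2), we do not decide whether a coarse moduli scheme exists in positive rank.

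The proofs rest on two facts. Over a noetherian \emph{local} ring, families can be described completely by flat families of sheaves (Section~\ref{LOCAL}). Morphisms to a scheme of finite type are determined by their restrictions to local rings (Section~\ref{GLUE}). The first fact extends the description of Goldie torsion objects in \cite{KRS,RS}, where it is also observed that point modules behave better over local rings. Spreading out from the local rings of $X$ is a step in the proof of \cite[Proposition~7.3]{NS1}. We treat rank zero in Section~\ref{TORSION} and positive rank in Section~\ref{RANK}.

\section{Background}\label{BACKGROUND}

Base rings are commutative noetherian $\kk$-algebras. Homomorphisms between local base rings are not required to be local. We write $X_C=X\times\Spec C$, and use the same symbol for a sheaf on $X$, or a subset of $X$, and its pullback to $X_C$. If $T$ is a locally bounded $S_C$-module, so are the modules $\operatorname{Tor}_i^C(T,C')$. Hence base change preserves isomorphism in $\rQgr S_C$, and our moduli functors are well defined.

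Put $\sI_{a,n}=\prod_{a\le j<n}\sI_P^{\sigma^j}$. Let $\Lambda_n$ be the finite set $\bigcup_{0\le j<n}\sigma^{-j}(P)$, and let $\Lambda=\bigcup_n\Lambda_n$. Each point of $X$ lies on finitely many $\sigma^{-j}(P)$, and each proper closed subset of $X$ meets $\Lambda$ in a finite set. This remains true after any extension of $\kk$, because the closure of a set of $\kk$-points commutes with field extension.

For a finite set $\Sigma\subset\Lambda$, let $\sI_n^\Sigma$ be the ideal that agrees with $\sI_n$ away from $\Sigma$ and is trivial along $\Sigma$. Let $\sJ_\Sigma$ be the ideal cosupported on $\Sigma$ whose stalk at $x\in\Sigma$ is the eventual value of $(\sI_n)_x$. For $\Sigma\subseteq\Sigma'$ we have
\begin{equation}\label{enlarge}
\sI_n^\Sigma=\sJ_{\Sigma'\ssm\Sigma}\otimes\sI_n^{\Sigma'}\qquad(n\gg0).
\end{equation}

We use modules over the bimodule algebra $\sS=\bigoplus\sI_n\otimes\sL_n$ in the following untwisted form. An \emph{$\sS_C$-module} is a sequence $\sF_\bullet=(\sF_n)_{n\ge0}$ of quasicoherent sheaves on $X_C$ with unital, associative multiplication maps $\sF_a\otimes\sI_{a,n}\to\sF_n$. It is \emph{coherent} if each $\sF_n$ is coherent and $\sF_n\otimes\sI_{n,n+1}\to\sF_{n+1}$ is onto for $n\gg0$. The functor
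\[
\Gamma(\sF_\bullet)=\bigoplus_{n\ge0}H^0(X_C,\sF_n\otimes\sL_n)
\]
to $\mathbb N$-graded $S_C$-modules has a left adjoint $M\mapsto\wt M$, which commutes with base change. For the free module on a generator of degree $j\ge0$,
\begin{equation}\label{free}
\wt{S_C[-j]}_n=\sI_{j,n}\otimes\sL_j^{-1}\qquad(n\ge j).
\end{equation}

\begin{theorem}[\cite{RS}, Theorems 1.1 and 2.6, Proposition 1.3, Lemma 2.11]\label{thm-RS}
Let $K\supseteq\kk$ be a field.
\begin{enumerate}
\item The algebra $S_K$ is noetherian.
\item If $\sF$ is coherent on $X_K$, then $H^i(X_K,\sF\otimes\sI_n\otimes\sL_n)=0$ for $i>0$ and $n\gg0$.
\item The functor $\Gamma$ takes coherent modules to finitely generated ones. The functors $\Gamma$ and $M\mapsto\wt M$ induce inverse equivalences between $\rqgr S_K$ and the category of coherent $\sS_K$-modules modulo bounded ones.
\end{enumerate}
\end{theorem}

The reference treats algebraically closed fields. It applies over $\overline K$, since critical density and $\sigma$-ampleness persist under field extension (for the latter use the criterion of \cite{Keeler}). The statements over $K$ follow by faithful flatness. We use (3) as follows: on finitely generated and coherent modules, both functors are exact in large degree and preserve boundedness, and the unit and counit are isomorphisms in large degree. Part (2) also holds with $\sI_n^\Sigma$ in place of $\sI_n$, because the kernel and cokernel of $\sF\otimes\sI_n\to\sF\otimes\sI_n^\Sigma$ have finite support.

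We also recall the commutative theory \cite{Simpson,Langer,HL}. The functor of flat families of semistable sheaves on $X$ with Hilbert polynomial $h$ is corepresented by a projective scheme $M_X(h)$, whose closed points are the Jordan--H\"older equivalence classes. Since $M_X(h)$ is a good quotient, its universal property holds for arbitrary target schemes. Since families descend to base rings of finite type, it does not matter whether we test on these or on all noetherian base rings.

\section{Families over local rings}\label{LOCAL}

In this section $C$ is a noetherian local $\kk$-algebra with residue field $K$. Every closed point of $X_C$ lies on $X_K$, so Nakayama's lemma and the local criterion for flatness may be applied on $X_K$.

\begin{defn}
A \emph{model} over $C$ is a pair $(\sF,\Sigma)$, where $\sF$ is a $C$-flat coherent sheaf on $X_C$, the set $\Sigma\subset\Lambda$ is finite, and $\sF$ is locally free (possibly zero) along $\Lambda\ssm\Sigma$. Its \emph{enlargements} are the models $(\sF\otimes\sJ_{\Sigma'\ssm\Sigma},\Sigma')$ with $\Sigma'\supseteq\Sigma$. A morphism of models is a homomorphism between enlargements to a common set; two are identified if they agree after further enlargement. We put
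\[
\Gamma(\sF,\Sigma)=\bigoplus_{n\ge0}H^0(X_C,\sF\otimes\sI_n^\Sigma\otimes\sL_n).
\]
\end{defn}

Any $C$-flat coherent sheaf $\sF$ gives a model once $\Sigma$ is large enough. Indeed, $\sF_K$ is locally free at all but finitely many $x\in\Lambda$, and for such $x$ the sheaf $\sF$ is locally free along the local scheme $\{x\}\times\Spec C$. By \eqref{enlarge}, enlargement does not change $\Gamma(\sF,\Sigma)$ in large degree.

\begin{theorem}\label{thm-local}
The functor $\Gamma$ is an equivalence from the category of models over $C$ to the full subcategory of $\rQgr S_C$ consisting of families. It commutes with base change along every homomorphism of noetherian local $\kk$-algebras.
\end{theorem}

\begin{proof}
\emph{Step 1: models give families.} Let $\sF_n=\sF\otimes\sI_n^\Sigma$. These sheaves are $C$-flat and form a coherent $\sS_C$-module. By Theorem~\ref{thm-RS}(2) and cohomology and base change, for $n\gg0$ the module $\Gamma(\sF_\bullet)_n$ is free over $C$ and its formation commutes with every base change. By Theorem~\ref{thm-RS}(3) and Nakayama's lemma in each degree, $\Gamma(\sF_\bullet)$ is finitely generated. Moreover, for each $a\ge0$ the counit
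\begin{equation}\label{counit}
\bigl(\Gamma(\sF_\bullet)_{\ge a}\bigr)^{\sim}\longrightarrow\sF_\bullet
\end{equation}
is an isomorphism in large degree, because this holds on the closed fibre and the target is flat.

\emph{Step 2: a gluing construction.} Let $\sF_\bullet$ be any $\sS_C$-module with coherent terms. Let $b\ge0$ and let $\Sigma\supseteq\Lambda_b$ be finite. Choose $b'\ge b$ so that $\sigma^{-j}(P)$ misses $\Sigma$ for $j\ge b'$. Put $U=X\ssm\Sigma$ and $U_n=X\ssm(\Lambda_n\ssm\Sigma)$. Then $\sI_{b,n}=\sI_n^\Sigma$ on $U$, and $\sI_{b',n}$ is trivial on $U_n$. Suppose that for all $n\ge b'$ multiplication gives isomorphisms
\begin{equation}\label{two}
(\sF_b\otimes\sI_n^\Sigma)|_U\cong\sF_n|_U,\qquad \sF_{b'}|_{U_n}\cong\sF_n|_{U_n}.
\end{equation}
Then $\sF_b|_U$ and $\sF_{b'}|_{U_{b'}}$ glue to a coherent sheaf $\sF$. By associativity, the maps \eqref{two} glue to isomorphisms $\sF\otimes\sI_n^\Sigma\cong\sF_n$ for $n\ge b'$, compatible with multiplication. This construction is functorial for homomorphisms defined in degrees $\ge b$. If $\sF_\bullet$ comes from a model $(\sG,\Sigma_0)$ and $\Sigma\supseteq\Sigma_0$, then \eqref{two} holds and the construction returns $\sG\otimes\sJ_{\Sigma\ssm\Sigma_0}$.

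\emph{Step 3: essential surjectivity.} Let $M$ be a family. After truncating, we may assume that $M$ is $\mathbb N$-graded and every $M_n$ is free. Choose a surjection onto $M$ from a finitely generated graded free module. Its kernel has $C$-free components and a finitely generated closed fibre, so it is finitely generated. Repeating this gives an exact sequence $P_2\to P_1\to P_0\to M\to0$, with $P_i$ finitely generated and free, that remains exact over $K$.

By \eqref{free}, the complex $\wt P_{2,n}\to\wt P_{1,n}\to\wt P_{0,n}$ consists of $C$-flat sheaves. For $n\gg0$ it is exact on $X_K$, by Theorem~\ref{thm-RS}(3). Thus $\operatorname{coker}(\wt P_{2,n}\to\wt P_{1,n})\to\wt P_{0,n}$ is injective on $X_K$, and its cokernel $\wt M_n$ is $C$-flat by \cite[Theorem~22.5]{Mat}.

Choose $b$ larger than the degrees of the generators of $P_0$ and $P_1$, and such that $\wt M_n$ is flat for $n\ge b$. Choose $\Sigma\supseteq\Lambda_b$ so that $\wt M_b$ is locally free along $\Lambda\ssm\Sigma$. By \eqref{free}, the modules $\wt P_0$ and $\wt P_1$ satisfy \eqref{two}, and hence so does $\wt M$. Step 2 produces a model $(\sF,\Sigma)$ with $\wt M_n\cong\sF\otimes\sI_n^\Sigma$ for $n\gg0$. In large degree, the unit $M\to\Gamma(\wt M)$ is a map of finite free $C$-modules that is an isomorphism over $K$. So $M\cong\Gamma(\sF,\Sigma)$ in large degree.

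\emph{Step 4: full faithfulness.} Let $N$ be a family, and let $s_1,\dots,s_l$ be homogeneous algebra generators of $S$. Since $N_K$ is noetherian, the map $N_n\to\bigoplus_iN_{n+\deg s_i}$ given by the $s_i$ is injective over $K$ for $n\gg0$. It is then split injective over $C$. Thus a tail of $N$ has no nonzero locally bounded submodule, and for finitely generated $M$,
\[
\Hom_{\rQgr S_C}(M,N)=\varinjlim_a\Hom(M_{\ge a},N).
\]
By adjunction and \eqref{counit}, morphisms $\Gamma(\sF,\Sigma)\to\Gamma(\sF',\Sigma')$ in $\rQgr S_C$ therefore correspond bijectively to homomorphisms between tails of the associated $\sS_C$-modules. By Step 2, each of these comes from a morphism of models. Finally, if $\varphi\otimes\sI_n^\Sigma=0$ for $n\gg0$, then $\varphi$ vanishes away from $\Lambda\ssm\Sigma$. It vanishes along $\Lambda\ssm\Sigma$ too, since its target is locally free there.
\end{proof}

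Now let $C=K$ be a field. After enlargement, any homomorphism of models is locally split along $\Lambda\ssm\Sigma$. It follows that kernels and cokernels in $\rqgr S_K$ are computed on the sheaves, for large $\Sigma$.

\begin{defn}
Let $M=\Gamma(\sF,\Sigma)\in\rqgr S_K$. Its \emph{rank} is $r=\rk\sF$, and its \emph{Hilbert polynomial} is
\[
h_M(t)=\chi(\sF(tH))+r\len(\sO_X/\sJ_\Sigma).
\]
Its Euler characteristic is $h_M(0)$. If $X$ is smooth, we put $c_1(M)=c_1(\sF)$. We call $M$ \emph{torsion-free} if $\sF$ is torsion-free, and \emph{$\mu$-stable} if $\sF$ is torsion-free and geometrically $\mu$-stable. We call $M\neq0$ \emph{semistable} if, over every extension of $K$, each nonzero subobject $M'$ satisfies $\deg h_{M'}=\deg h_M$ and $p_{M'}(t)\le p_M(t)$ for $t\gg0$. Here $p_M$ is $h_M$ divided by its leading coefficient.
\end{defn}

These notions are invariant under enlargement. The Hilbert polynomial is additive, and by Theorem~\ref{thm-local} it is locally constant in families. In positive rank, $\mu$-stable objects are semistable and semistable objects are torsion-free. A family is said to have one of these properties if all its fibres do. If $\sL^\sigma$ is numerically equivalent to $\sL$, we may take $\sO(H)=\sL$, and then $h_M(n)=\dim M_n$ for $M$ of rank zero and $n\gg0$.

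\begin{lemma}\label{lem-gen}
If the closed fibre of a family of positive rank over a local ring is torsion-free, $\mu$-stable or semistable, then so is every fibre.
\end{lemma}

\begin{proof}
Torsion-freeness is open in flat families of sheaves \cite[Proposition~2.3.1]{HL}. Suppose that a non-closed fibre has a destabilizing quotient module $Q$ over some field extension, which we may take to be finitely generated. After base change we may assume that $C$ is a discrete valuation ring and that $Q$ is a quotient of the generic fibre of $M$. The image of $M$ in $Q$ is a family. Its closed fibre has Hilbert polynomial $h_Q$, so it destabilizes the closed fibre of $M$.
\end{proof}

\section{Gluing morphisms from local rings}\label{GLUE}

Let $T$ be a noetherian $\kk$-scheme. A \emph{compatible system} from $T$ to a $\kk$-scheme $Y$ is a collection of morphisms $f_t:\Spec\sO_{T,t}\to Y$, for $t\in T$, such that $f_t$ restricts to $f_u$ whenever $u$ is a generization of $t$. We write $f(t)=f_t(t)$.

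For $V\subseteq Y$ open, the set $f^{-1}(V)$ is stable under generization. Since $T$ is noetherian, it is therefore open if and only if
\begin{equation}\label{criterion}
\text{for each $t\in f^{-1}(V)$, the set $f^{-1}(V)$ contains a nonempty open subset of $\overline{\{t\}}$.}
\end{equation}

\begin{lemma}\label{lem-glue}
\begin{enumerate}
\item If $t\mapsto f(t)$ is continuous, the system comes from a unique morphism $T\to Y$.
\item If $Y$ is of finite type over $\kk$, then $t\mapsto f(t)$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By continuity we may assume that $Y$ is affine. A function on $Y$ then gives compatible germs $s_t\in\sO_{T,t}$. Extend $s_t$ to a section $s$ on a neighborhood $U$ of $t$ all of whose associated points specialize to $t$. For $u\in U$, the germ $s-s_u$ vanishes in the localization of $\sO_{T,u}$ at each associated prime, so it is zero. Thus the germs define a function on $T$, as required.

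(2) We check \eqref{criterion}. Replace $T$ and $Y$ by the reduced closures of $t$ and $f(t)$. The diagonal $\Delta\subset Y\times Y$ is irreducible and locally closed, so $\dim(\overline\Delta\ssm\Delta)<\dim Y$. Hence there is a dense open set $V'\subseteq V$ such that $V'\times Y$ misses $\overline\Delta\ssm\Delta$. Extend $f_t$ to a morphism $g:U\to V'$ on a dense open subset of $T$. For $u\in U$, the morphism $(g,f_u):\Spec\sO_{T,u}\to V'\times Y$ sends the generic point into $\Delta$. It therefore sends $u$ into $\Delta$, and $f(u)=g(u)\in V$.
\end{proof}

\begin{corollary}\label{cor-glue}
Let $\sM$ be a functor from noetherian $\kk$-algebras to sets, and let $Y$ be of finite type. Every morphism $\sM\to Y$ defined on local rings extends uniquely to all noetherian $\kk$-algebras. In particular, two functors that are isomorphic on local rings have the same coarse moduli scheme, if either has one.
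\end{corollary}

\begin{proof}
The localizations of an element of $\sM(C)$ give a compatible system from $\Spec C$ to $Y$. Apply Lemma~\ref{lem-glue}. Naturality may be checked on local rings.
\end{proof}

\section{A coarse moduli space for Goldie torsion objects}\label{TORSION}

\begin{proof}[Proof of Theorem~\ref{thm-torsion}]
Let $C$ be local and let $(\sF,\Sigma)$ be a model of rank zero. Then $\sF$ vanishes along $\Lambda\ssm\Sigma$, so enlargement does not change $\sF$, and $\Gamma(\sF,\Sigma)=\bigoplus H^0(X_C,\sF\otimes\sL_n)$. We denote this module by $\Gamma(\sF)$. By Theorem~\ref{thm-local}, $\Gamma$ is an equivalence from flat families of torsion sheaves to families of rank zero, compatible with all homomorphisms of local rings. Over a field it is an equivalence of abelian categories preserving Hilbert polynomials, and subobjects of objects of rank zero have rank zero. So it preserves semistability and Jordan--H\"older factors.

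Hence the functors of semistable sheaves and of semistable objects with Hilbert polynomial $h$ are isomorphic on local rings. Corollary~\ref{cor-glue} completes the proof.
\end{proof}

To allow arbitrary targets we need enough families over rings that are not local. These are supplied by the next lemma, whose second half is the classical construction of a Kronecker function ring \cite[\S32]{Gilmer}.

\begin{lemma}\label{lem-PID}
Let $T=\Spec A$ be a variety of positive dimension, and let $\Omega$ be a dense set of closed points. There is a principal ideal domain $C\supseteq A$ with infinitely many maximal ideals lying over points of $\Omega$.
\end{lemma}

\begin{proof}
Write $A$ as an increasing union of finite-dimensional subspaces $A_j$. We choose distinct points $t_1,t_2,\ldots\in\Omega$ inductively. For each $j\le i$, and each subset of $\{t_1,\dots,t_{i-1}\}$ on which some nonzero element of $A_j$ vanishes, select one such element. Choose $t_i$ outside the zero sets of the finitely many selected elements. Then a nonzero element of $A_j$ vanishes at no more than $j+\dim A_j$ of the $t_i$.

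Let $v_i$ be a discrete valuation of $\kk(T)$ centered at $t_i$. Extend it to $\kk(T)(z)$ by $v_i(\sum a_lz^l)=\min v_i(a_l)$, and let $C$ be the intersection of the resulting valuation rings. A nonzero element of $C$ has $v_i=0$ for almost all $i$. Given $a,b\in C$, for $l\gg0$ we have $v_i(a+z^lb)=\min(v_i(a),v_i(b))$ for all $i$. Hence a nonzero ideal of $C$ is generated by any nonzero element of it that minimizes $\sum_iv_i$. The center of $v_i$ on $C$ is a maximal ideal lying over $t_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-points}]
Let $(\sF,\Sigma)$ be a model over a field. If $\sF$ has positive-dimensional support, it has finite-length quotients of arbitrarily large length supported away from $\Lambda$. Theorem~\ref{thm-RS}(2), applied to their kernels, shows that $\dim\Gamma(\sF,\Sigma)_n$ is unbounded. So $\sM_d$ is the functor of Theorem~\ref{thm-torsion} for $h=d$, and we have a morphism $\pi:\sM_d\to M_X(d)$.

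Let $f:\sM_d\to Y$ be a morphism to any $\kk$-scheme. For a sheaf $\sG$ of length $d$ over a field, let $f(\sG)\in Y$ be the point given by $\Gamma(\sG)$. It is unchanged by field extension.

We claim that, over an algebraically closed field $K$, the point $f(\sG)$ depends only on the composition factors of $\sG$. A composition series gives a flat family over $R=K[s]_{(s)}$ with generic fibre $\sG\otimes K(s)$ and closed fibre $\operatorname{gr}\sG$. The resulting morphism $\Spec R\to Y$ lands in an affine open subset, and at the generic point it factors through $\Spec K$. So it factors through $\Spec K$, and $f(\sG)=f(\operatorname{gr}\sG)$.

Now let $\sF$ be a flat family of sheaves of length $d$ over an affine scheme $T$ of finite type. By Theorem~\ref{thm-local}, $f$ gives a compatible system from $T$ to $Y$. We show that it is continuous. If \eqref{criterion} fails, we may assume that $T$ is integral, that its generic point lies in $f^{-1}(V)$, and that the complement of $f^{-1}(V)$ is dense. This complement is stable under specialization, so its set $\Omega$ of closed points is dense.

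Take $C$ as in Lemma~\ref{lem-PID}, with fraction field $Q$. Let $M\subseteq\Gamma(\sF_Q)$ be the $S_C$-submodule generated by a finite set of homogeneous $S_Q$-generators. Each $M_n$ is finitely generated and torsion-free over $C$, so $M\in\sM_d(C)$. The morphism $f(M):\Spec C\to Y$ sends the generic point into $V$, and hence sends all but finitely many points into $V$. Choose one such point $\mathfrak p$ lying over some $t\in\Omega$.

The morphism $\pi(M)$ and the composite $\Spec C\to T\to M_X(d)$ agree generically. They are equal because $M_X(d)$ is separated. So the geometric fibre of $M$ at $\mathfrak p$ is given by a sheaf with the same composition factors as the base change of $\sF_t$. By the claim, $f(t)\in V$, a contradiction.

By Lemma~\ref{lem-glue}(1), we obtain a morphism $T\to Y$, naturally in $(T,\sF)$. These morphisms induce a unique $g:M_X(d)\to Y$. By Theorem~\ref{thm-local}, $f=g\pi$ on local rings, and hence on all base rings. Any other factorization of $f$ induces the same morphisms $T\to Y$, so it equals $g$.

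Finally, $M_X(1)=X$, since a flat family of sheaves of length one is a line bundle on a graph. In general $M_X(d)$ is covered by the quotients by $GL_d$ of the schemes of $d$-dimensional representations of $\sO(U)$, for $U\subset X$ affine open. In characteristic zero the norm map identifies these quotients with $\Sym^dU$ \cite{Vac}; see also \cite[Example~4.3.6]{HL}.
\end{proof}

\begin{example}\label{eg}
The morphism $\sM_2\to\Sym^2X$ given by the support cycle does not extend to non-noetherian base rings. Let $X$ be a smooth surface, let $P=\{p\}$ be reduced, and suppose that $\sI_P\otimes\sL$ is globally generated. Put $p_j=\sigma^{-j}(p)$ and fix a closed point $y\notin\Lambda$. Let
\[
M^{(j)}=\Bigl(\bigoplus_nH^0(X,\sO_{p_j}\otimes\sI_n\otimes\sL_n)\Bigr)\oplus\Gamma(\sO_y)/\Gamma(\sO_y)_{>j}.
\]
The first summand has dimension $1$ in degrees $n\le j$ and dimension $2$ in degrees $n>j$. So $M^{(j)}$ is generated in degree zero, has constant Hilbert function $2$, and has support cycle $2p_j$.

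The degreewise product of the $M^{(j)}$ is a finitely generated module over $S\otimes\prod_j\kk$, with components free of rank $2$. Its fibre at a nonprincipal ultrafilter has support cycle $\xi+y$, where $\xi=(p_j)_j$ lies over the generic point of $X$. But the principal ultrafilters are dense in $\Spec\prod_j\kk$, and the diagonal is closed in $\Sym^2X$. So no morphism has these values.
\end{example}

\section{A coarse moduli space in positive rank}\label{RANK}

\begin{proof}[Proof of Theorem~\ref{thm-rank}(1)]
Let $\Gamma(\sF,\Sigma)$ be $\mu$-stable of rank $r$, and let $Y$ be the target. Choose $\Sigma'\supseteq\Sigma$ with $m=r\len(\sO_X/\sJ_{\Sigma'\ssm\Sigma})>\dim Y$. Choose a smooth affine curve $D\subset X$ that misses $\Lambda$, along which $\sF$ is locally free, and which admits a surjection $\sF|_D\to\sO_D$. For a reduced divisor $Z$ of degree $m$ on $D$, let $\sF_Z$ be the kernel of $\sF\to\sO_Z$.

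The objects $\Gamma(\sF_Z,\Sigma')$ are $\mu$-stable with Hilbert polynomial $h$. They are pairwise non-isomorphic, since $Z$ is the locus in $D$ where $\sF_Z$ is not locally free. The $\sF_Z$ form a flat family over an $m$-dimensional variety, which maps to $Y$ by Theorem~\ref{thm-local} and Lemma~\ref{lem-glue}. This map has an infinite fibre over some closed point.
\end{proof}

For the rest of the paper, $X$ is a smooth surface with reduced Picard scheme, and we assume as we may that $H$ is very ample. Fix $v=(r,c,\chi)$, and let $\sU$ be one of the three functors in Theorem~\ref{thm-rank}(2). Put $\Theta=\Pic^c(X)\times\Alb(X)$.

We first define a morphism $a:\sU\to\Theta$. Let $\sP$ be a Poincar\'e bundle on $X\times\Pic^0(X)$, normalized at a point of $X$, and identify $\Alb(X)$ with the dual of $\Pic^0(X)$. For a flat family of sheaves $\sG$ on $X$, let $\lambda(\sG)$ be the determinant of the cohomology of $\sG\otimes\sP$ along $X$, regarded as a point of the Picard scheme of $\Pic^0(X)$. Then $\lambda$ is additive, and $x\mapsto\lambda(\sO_x)$ is the Albanese map. Put
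\begin{equation}\label{def-a}
a(\sF,\Sigma)=\bigl(\det\sF,\ \lambda(\sF)-\lambda(\det\sF)-(r-1)\lambda(\sO_X)+r\lambda(\sO_X/\sJ_\Sigma)\bigr).
\end{equation}
The second entry lies in $\Alb(X)$, because on a geometric fibre $[\sF]-[\det\sF]-(r-1)[\sO_X]$ is a combination of classes of points. The formula is invariant under enlargement. By Theorem~\ref{thm-local} and Corollary~\ref{cor-glue} it defines $a$.

The idea of the proof is that enlargement increases $c_2(\sF)$ without bound, while the dimension of a target $Y$ stays fixed. We parameterize the sheaves $\sF$ by extensions, as in the Serre construction \cite[Chapter~5]{HL}, and show that a morphism to $Y$ must contract enough curves to factor through $\Theta$.

\subsection*{Hilbert schemes of points}
The Hilbert scheme $X^{[m]}$ is smooth and irreducible of dimension $2m$ \cite{Fog1}. The subschemes of length $l$ supported at a given point form a family of dimension $l-1$ \cite{Iar}. Let $s:X^{[m]}\to\Alb(X)$ be the sum map.

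For $m\geq2$, every class in $N^1(X^{[m]})_\QQ$ has the form
\begin{equation}\label{N1}
\alpha^{(m)}+s^*\beta+u\delta,\qquad \alpha\in N^1(X)_\QQ,\quad\beta\in N^1(\Alb X)_\QQ,\quad u\in\QQ.
\end{equation}
Here $\delta$ is the exceptional divisor of the Hilbert--Chow morphism, and $\alpha^{(m)}$ comes from the class on $\Sym^mX$ that pulls back to $\sum_i\operatorname{pr}_i^*\alpha$ on $X^m$. This is the numerical form of Fogarty's computation \cite{Fog2}. Indeed, $\delta$ is irreducible and $\Sym^mX$ is $\QQ$-factorial. By the theorem of the cube, a symmetric class on $X^m$ is given by a class on $X$ and a symmetric divisorial correspondence, and the latter comes rationally from a class $\beta$.

Fix a smooth connected curve $D_1$ in a multiple of $H$ so large that $H^1(X,\sN(-D_1))=0$ for all $\sN\in\Pic^0(X)$. Then $\Pic^0(X)\to\Pic^0(D_1)$ is injective on points and on tangent spaces, so it is a closed immersion. Dually, $\Sym^mD_1\to\Alb(X)$ is smooth and surjective with connected fibres when $m>2g(D_1)$.

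\begin{lemma}\label{lem-hilb}
We have $s_*\sO=\sO$ for $m>2g(D_1)$. Given $b$, for $m\gg0$ there is an open set $U_m\subseteq X^{[m]}$, with complement of codimension greater than $b$, on which $s$ is smooth with geometrically irreducible or empty fibres.
\end{lemma}

\begin{proof}
The subvariety $\Sym^mD_1$ gives a section of the finite part of the Stein factorization of $s$, which proves the first claim. Fix $l>2g(D_1)$. Then $X^{[l]}\to\Alb(X)$ is generically smooth with geometrically irreducible generic fibre. So there is a dense open set $U\subset X^{[l]}$ of reduced subschemes on which $s$ has the stated properties.

Let $U'\subset U\times X^{[m-l]}$ be the open set of disjoint pairs, and let $U_m$ be its image under the \'etale union map. The map $U'\to\Alb(X)$ is smooth. Each of its geometric fibres is open in a base change of $U\to\Alb(X)$ to $X^{[m-l]}$, so it is irreducible or empty. The same properties follow for $U_m$.

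The subschemes with fewer than $l(b+1)$ isolated reduced points have codimension at least $(m-l(b+1))/2$. Any other subscheme outside $U_m$ contains $b+1$ disjoint $l$-tuples of isolated reduced points, each lying outside $U$. This condition has codimension at least $b+1$.
\end{proof}

\subsection*{Spaces of extensions}
Choose an integer $n$ with $-nH^2<c\cdot H/r$, and finite sets $\Sigma\subseteq\Sigma'\subset\Lambda$. Put $\sJ=\sJ_{\Sigma'\ssm\Sigma}$ and $\sA=\sJ(-nH)^{\oplus(r-1)}$. We consider extensions
\begin{equation}\label{ext}
0\to\sA\to\sF\to\sI_Z\otimes\sN\to0,\qquad (\sN,Z)\in B:=\Pic^{c'}(X)\times X^{[m]}.
\end{equation}
Here $c'=c+(r-1)nH$, and $m$ is determined by $\chi(\sF)+r\len(\sO_X/\sJ_{\Sigma'})=\chi$. The difference $m-\len(\sO_X/\sJ)$ is independent of $\Sigma'$, so $m\to\infty$ as $\Sigma'$ grows.

By the choice of $n$ we have $\Hom(\sI_Z\otimes\sN,\sA)=0$. Hence, locally on $B$ and compatibly with base change, the groups $\Ext^i(\sI_Z\otimes\sN,\sA)$ are computed by a map of vector bundles $V^1\to V^2$. The extension classes are therefore represented by a scheme $E\to B$, which is locally the kernel of this map. If $r=1$, then $E=B$.

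Formula \eqref{def-a} for $(\sF,\Sigma')$ defines a morphism $a:E\to\Theta$. By additivity of $\lambda$, it is the composite of $E\to B$, the map $\mathrm{id}\times s$, and an isomorphism $\Pic^{c'}(X)\times\Alb(X)\cong\Theta$.

Let $E^\sU$ be the set of $e\in E$ for which $(\sF_e,\Sigma')$ is a model of an object in $\sU$. By Lemma~\ref{lem-gen}, it is stable under generization, and each $e\in E^\sU$ gives an element of $\sU(\sO_{E,e})$.

\begin{lemma}\label{lem-cover}
Let $C$ be local, and let $(\sF,\Sigma)$ be a model of an element of $\sU(C)$. For $n\gg0$ and every $\Sigma'\supseteq\Sigma$, this element is pulled back along a morphism $\Spec C\to E$ with image in $E^\sU$.
\end{lemma}

\begin{proof}
Let $K$ be the residue field. For $n\gg0$, the sheaf $\sF_K(nH)$ is globally generated and its sections lift to $C$. Take $r-1$ general sections. They are independent outside a finite set, and at each point of $\Sigma'\ssm\Sigma$. Their cokernel on $X_K$ has projective dimension at most one and is invertible in codimension one, so it is torsion-free. Lifting the sections gives
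\[
0\to\sO(-nH)^{\oplus(r-1)}\to\sF\to\sG\to0
\]
with $\sG$ flat over $C$.

The sheaf $\sG$ has a locally free resolution of length one. Its maximal minors give a map $\sG\to\sN:=\det\sG$, which is injective on $X_K$. So $\sG=\sI_{Z_0}\otimes\sN$, with $Z_0$ finite and flat over $C$ and disjoint from $\Sigma'\ssm\Sigma$. Tensoring with $\sJ$ exhibits the enlargement $\sF\otimes\sJ$ as an extension \eqref{ext}, with $Z=Z_0\sqcup V(\sJ)$.
\end{proof}

Let $B^\circ\subseteq B$ be the open set where $\Ext^2(\sI_Z\otimes\sN,\sA)=0$. Over it, $E$ is a vector bundle. By Serre duality,
\begin{equation}\label{dual}
\Ext^2(\sI_Z\otimes\sN,\sA)^\vee=\Hom\bigl(\sJ,\sI_Z\otimes\sN(nH+K_X)\bigr)^{\oplus(r-1)}\subseteq H^0\bigl(\sN(nH+K_X)\bigr)^{\oplus(r-1)}.
\end{equation}

\begin{lemma}\label{lem-E}
Fix $\Sigma$ and $n$. For $\Sigma'$ sufficiently large, $E$ is integral and $a:E\to\Theta$ is flat with irreducible or empty fibres.
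\end{lemma}

\begin{proof}
The dimension of the right side of \eqref{dual} is bounded by a constant $b_0$ independent of $\Sigma'$. If $(\sN,Z)\notin B^\circ$, then $Z$ is supported on the union of $\Sigma'$ and a member of $|\sN(nH+K_X)|$. The subschemes of length $m$ supported on a fixed curve and a fixed finite set form a family of dimension at most $m$. So $B\ssm B^\circ$ has codimension at least $m-b_0$.

Let $B'=B^\circ\cap(\Pic^{c'}(X)\times U_m)$, and let $E'$ be its preimage in $E$. By Lemma~\ref{lem-hilb}, for large $\Sigma'$ we may assume that $B\ssm B'$ has codimension greater than $b_0+\dim\Theta$. Put $\epsilon=\dim B+\rk V^1-\rk V^2$. Then $\dim E'=\epsilon$ and $\dim(E\ssm E')<\epsilon-\dim\Theta$.

Locally $E$ is cut out of the smooth scheme $V^1$ by $\rk V^2$ equations. So each component of $E$ has dimension at least $\epsilon$, and each component of a closed fibre of $a$ has dimension at least $\epsilon-\dim\Theta$. Thus $E'$ is dense in $E$ and in every closed fibre. It is irreducible, and smooth over $\Theta$ with irreducible or empty fibres. Hence $E$ is an integral local complete intersection, and the nonempty closed fibres of $a$ are irreducible of dimension $\epsilon-\dim\Theta$. Since $\Theta$ is smooth, $a$ is flat. Geometric irreducibility of fibres is a constructible condition, so it extends to the non-closed fibres.
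\end{proof}

Suppose that $r\ge2$ and that $z\notin\Lambda$ is an isolated reduced point of $Z$. The \emph{local class} of \eqref{ext} at $z$ is its image in $\mathcal Ext^1(\sI_Z\otimes\sN,\sA)_z$. Up to a scalar, this is a vector in $\sA\otimes\kk(z)\cong\kk^{r-1}$. The Koszul resolution of $\sI_z$ shows that this vector maps to zero in $\sF\otimes\kk(z)$.

\begin{lemma}\label{lem-stable}
Let $r\geq2$, and let $X^\circ\subset X\ssm\Lambda$ be a dense set of closed points. There are a finite set $T\subset X^\circ$ and lines $\ell_z\subseteq\kk^{r-1}$, for $z\in T$, independent of $\Sigma'$, with the following property. If each $z\in T$ is an isolated reduced point of $Z$ at which the local class of \eqref{ext} spans $\ell_z$, then $\sF$ is $\mu$-stable.
\end{lemma}

\begin{proof}
Suppose that $\sF\to\sQ$ is a torsion-free quotient of rank $j$, with $0<j<r$ and $\mu(\sQ)\le\mu(\sF)$. If the image of $\sA$ in $\sQ$ had rank $j-1$, the kernel of $\sF\to\sQ$ would lie in $\sA$. Its slope would then be at most $-nH^2<\mu(\sF)$, which is impossible. So the image has rank $j$, and $\bigwedge^j\sA\to\det\sQ$ gives a nonzero linear map
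\[
\omega:\textstyle\bigwedge^j\kk^{r-1}\to H^0\bigl(X,(\det\sQ)(jnH)\bigr).
\]
For suitable $u_2,\dots,u_j$, the map $u\mapsto\omega(u\wedge u_2\wedge\dots\wedge u_j)$ is a nonzero section of $(\det\sQ)(jnH)\boxtimes\sO(1)$ on $X\times\PP^{r-2}$. It vanishes at $(z,\ell)$ whenever $\ell$ is spanned by the local class at $z$, because $\bigwedge^j\sA\to\det\sQ$ factors through $\bigwedge^j\sF$.

In the embedding by $\sO(H)\boxtimes\sO(1)$, the divisor of this section has degree bounded in terms of $v$ and $n$. A divisor of degree at most $b$ is cut out set-theoretically by forms of degree $b$. It therefore suffices to choose the points $(z,\ell_z)$ so that every form of degree $b$ vanishing on them vanishes on $X\times\PP^{r-2}$. By density, finitely many points with distinct $z\in X^\circ$ achieve this.
\end{proof}

\subsection*{Factoring through the Picard and Albanese varieties}
Let $f:\sU\to Y$ be a morphism to a scheme of finite type. It gives morphisms $f_e:\Spec\sO_{E,e}\to Y$ for $e\in E^\sU$, compatible with generization. By Lemma~\ref{lem-glue}, any variety mapping to $E$ with image in $E^\sU$ acquires a morphism to $Y$.

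\begin{proposition}\label{prop-key}
Fix $\Sigma$ and $n$. For $\Sigma'$ sufficiently large, $a(E^\sU)=\Theta$. Moreover, if $\eta$ is the generic point of $E$, then the image $F\subseteq\kk(E)$ of the residue field of $f(\eta)$ is contained in $\kk(\Theta)$.
\end{proposition}

\begin{proof}
Put $q=\dim Y+2$. Extend $D_1$ to a list $D_1,\dots,D_\rho$ of distinct smooth connected curves whose classes span $N^1(X)_\QQ$. On each $D_i$ choose an effective divisor $G_i$ of degree $2g(D_i)+q$ that misses the other curves. Let $X^\circ$ be the set of closed points outside $\Lambda\cup\bigcup D_i$. It is dense, since each curve meets $\Lambda$ in a finite set. Choose the following disjoint finite subsets of $X^\circ$:
\begin{itemize}
\item a nonempty set $Z_*$ lying on no curve of degree at most $(c'+nH+K_X)\cdot H$;
\item sets $T_1,\dots,T_q$, each with lines as in Lemma~\ref{lem-stable} (these are empty if $r=1$);
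\item a set $\{x_1,\dots,x_q\}$.
\end{itemize}
None of these choices involves $\Sigma'$. Take $\Sigma'\supseteq\Lambda\cap\bigcup D_i$ so large that Lemma~\ref{lem-E} applies and there is a subscheme of length $m$ of the form
\[
Z_0=Z_*\sqcup\bigsqcup_jT_j\sqcup\bigsqcup_j\tau_j\sqcup\bigsqcup_iG_i\sqcup Z'.
\]
Here $\tau_j$ has length two and is supported at $x_j$, and $Z'\subset X^\circ$ is reduced. We also consider the subschemes $Z$ obtained from $Z_0$ by varying the $\tau_j$, or by moving one $G_i$ along $D_i$. All of them miss $\Lambda\ssm\Sigma'$. By \eqref{dual}, $(\sN,Z)\in B^\circ$ for every $\sN$.

Also by \eqref{dual}, $\Ext^2(\sI_{Z_*}\otimes\sN,\sA)=0$. The sequence $0\to\sI_{Z_*\cup T_j}\to\sI_{Z_*}\to\sO_{T_j}\to0$ therefore shows that there is a class
\[
e_j\in\Ext^1(\sI_{Z_*\cup T_j}\otimes\sN,\sA)
\]
whose local classes span the chosen lines on $T_j$. Pull it back to $\sI_Z\otimes\sN$. It then has local class zero on $T_l$ for $l\ne j$. By Lemma~\ref{lem-stable}, if $r\geq2$ every nontrivial linear combination of the $e_j$ is a $\mu$-stable point of $E^\sU$. If $r=1$, then $e_1=0$ and $\sF=\sI_Z\otimes\sN$ is $\mu$-stable.

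Using $e_1$, and varying $\sN$ and $G_1\in\Sym^{\deg G_1}D_1$, we see that $a(E^\sU)$ contains every closed point of $\Theta$. Flat morphisms lift generizations, so $a(E^\sU)=\Theta$.

Now fix $\sN$. We use two observations. First, a morphism to $Y$ from a projective variety of dimension greater than $\dim Y$ contracts a complete curve through any given closed point. Second, let $y=f(e)$ for some $e\in E^\sU$, and let $V$ be an affine neighborhood of $y$. The image $R_y$ of $\sO(V)$ in $\kk(E)$ has fraction field $F$, and its elements are regular at every point of $E^\sU$ that maps to $y$.

\emph{Step 1: $F\subseteq\kk(B)$.} We may assume that $r\ge2$. Scaling an extension class does not change the middle term. So the elements of $F$ are rational functions on the projective bundle $\PP(E|_{B^\circ})$, and $f$ induces a morphism to $Y$ from the subspace $\PP^{q-1}$ spanned by the $e_j$ over $(\sN,Z_0)$. This morphism contracts a curve $\gamma$ to a point $y$. For $\psi\in R_y$, the polar divisor of $\psi$ misses $\gamma$. It therefore has degree zero on the fibres of the projective bundle, and so it misses the generic fibre. Hence $\psi\in\kk(B)$.

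\emph{Step 2: $F\subseteq\kk(\Theta)$.} Varying the $\tau_j$ gives a subvariety $W_0\cong(\PP^1)^q$ of $X^{[m]}$. Varying $G_i$ in its linear system gives a subvariety $W_i\cong|G_i|$, for $1\le i\le\rho$. All of these contain $Z_0$ and have dimension greater than $\dim Y$. Pulling back $e_1$ lifts them to $E$, with images in $E^\sU$ passing through a common point. So there are complete curves $\gamma_i\subseteq W_i$, for $0\le i\le\rho$, that are all contracted to the same point $y$.

Let $\psi\in R_y$. By Step 1, $\psi\in\kk(B)$. Since $E$ is smooth over $B^\circ$, the polar divisor $\Pi$ of $\psi$ on $B$ misses every $\{\sN\}\times\gamma_i$. Write the class of $\sO(\Pi)$ on $\{\sN\}\times X^{[m]}$ in the form \eqref{N1}.

The curve $\gamma_0$ is contracted by the Hilbert--Chow morphism, so $\alpha^{(m)}$ and $s^*\beta$ have degree zero on it. An ample class also has the form \eqref{N1}, so $\delta\cdot\gamma_0\ne0$. Hence $u=0$. For $i\ge1$, the map $s$ is constant on $|G_i|$, and $\alpha^{(m)}$ restricts to $\alpha\cdot D_i$ times the hyperplane class. Hence $\alpha\cdot D_i=0$ for all $i$, and $\alpha=0$.

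The numerical class of the restriction of $\sO(\Pi)$ does not depend on $\sN$. Thus $\Pi$ is numerically trivial on the fibres of $B\to\Theta$. Being effective, it misses the generic fibre. By Lemma~\ref{lem-hilb}, $\psi\in\kk(\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rank}(2)]
We consider only spaces $E$ for which Lemma~\ref{lem-E} and Proposition~\ref{prop-key} hold. By Lemma~\ref{lem-cover}, any two elements of $\sU$ over local rings are pulled back from a single such space: choose a common $\Sigma$, then $n$, then $\Sigma'$.

Let $e\in E^\sU$ and $\theta=a(e)$. The map $\sO_{\Theta,\theta}\to\sO_{E,e}$ is faithfully flat, so $\sO_{E,e}\cap\kk(\Theta)=\sO_{\Theta,\theta}$. The morphism $f_e$ lands in an affine open subset of $Y$. By Proposition~\ref{prop-key}, we therefore have $f_e=g_e\circ a$ for a unique $g_e:\Spec\sO_{\Theta,\theta}\to Y$. By uniqueness, the $g_e$ are compatible with generization. In particular $g_e=g_{e'}$, where $e'$ is the generic point of the irreducible fibre $a^{-1}(\theta)$. So $g_e$ depends only on $\theta$ and $E$.

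It does not depend on $E$ either. Given points over $\theta$ in two such spaces, the families over their local rings are pulled back from a third space, by morphisms over $\Theta$. Uniqueness identifies both morphisms with the one given by the third space.

Since $a(E^\sU)=\Theta$ and $a$ lifts generizations, we obtain a compatible system from $\Theta$ to $Y$. By Lemma~\ref{lem-glue} it comes from a morphism $g:\Theta\to Y$. By Lemma~\ref{lem-cover}, $f=g\circ a$ on local rings, and hence on all base rings. The uniqueness of the $g_e$ shows that $g$ is unique.
\end{proof}

\begin{thebibliography}{KRS05}

\bibitem[ATV90]{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 33--85.

\bibitem[AZ01]{AZ} M. Artin and J. J. Zhang, \emph{Abstract Hilbert schemes}, Algebr. Represent. Theory \textbf{4} (2001), 305--394.

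\bibitem[Cha12]{Chan} D. Chan, \emph{Twisted rings and moduli stacks of ``fat'' point modules in non-commutative projective geometry}, Adv. Math. \textbf{229} (2012); arXiv:1010.5316.

\bibitem[Fog68]{Fog1} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[Fog73]{Fog2} J. Fogarty, \emph{Algebraic families on an algebraic surface, II: the Picard scheme of the punctual Hilbert scheme}, Amer. J. Math. \textbf{95} (1973), 660--687.

\bibitem[Gil72]{Gilmer} R. Gilmer, \emph{Multiplicative ideal theory}, Marcel Dekker, 1972.

\bibitem[HL10]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Iar77]{Iar} A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. \textbf{10} (1977), no.~188.

\bibitem[Kee00]{Keeler} D. S. Keeler, \emph{Criteria for $\sigma$-ampleness}, J. Amer. Math. Soc. \textbf{13} (2000), 517--532.

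\bibitem[KRS05]{KRS} D. S. Keeler, D. Rogalski and J. T. Stafford, \emph{Na\"ive noncommutative blowing up}, Duke Math. J. \textbf{126} (2005), 491--546.

\bibitem[Lan04]{Langer} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[Mat86]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[NS13]{NS1} T. A. Nevins and S. J. Sierra, \emph{Moduli spaces for point modules on na\"ive blowups}, Algebra Number Theory \textbf{7} (2013), 795--834; arXiv:1009.2061.

\bibitem[NS15]{NS2} T. A. Nevins and S. J. Sierra, \emph{Na\"ive blowups and canonical birationally commutative factors}, Math. Z. \textbf{280} (2015); arXiv:1206.0760.

\bibitem[Rog04]{Rog} D. Rogalski, \emph{Generic noncommutative surfaces}, Adv. Math. \textbf{184} (2004), 289--341.

\bibitem[RS07]{RS} D. Rogalski and J. T. Stafford, \emph{Na\"ive noncommutative blowups at zero-dimensional schemes}, J. Algebra \textbf{318} (2007), 794--833. Numbering as in arXiv:math/0612658.

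\bibitem[Sim94]{Simpson} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

\bibitem[Vac06]{Vac} F. Vaccarino, \emph{Symmetric product as moduli space of linear representations}, arXiv:math/0608655.

\end{thebibliography}

\end{document}
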